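\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rd}{R^{\mathrm{deg}}}
\newcommand{\Rc}{R^{\mathrm{con}}}
\newcommand{\Rh}{R^{\mathrm{Ham}}}

\begin{document}
\title{\bf Hamilton cycles and connectivity in the two-sample random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take independent uniform samples of sizes $n$ and $m$ in a connected, smoothly bounded region of $\R^d$. Join two points from different samples whenever they are within distance $r$. For $d\ge3$ and $m=n$, we prove that with probability tending to one this bipartite graph becomes Hamiltonian at exactly the value of $r$ at which its minimum degree reaches $2$. More generally, once the minimum degree reaches a fixed $k$, the graph contains $\lfloor k/2\rfloor$ Hamilton cycles and, for odd $k$, a perfect matching, all edge-disjoint. For every $d\ge2$ and $m\sim\tau n$, we prove that it becomes $k$-connected when its minimum degree reaches $k$. We obtain explicit limiting distributions for these thresholds.
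\end{abstract}

\section{Introduction}

The subject of this paper is the following \emph{alternating tour} problem. Scatter $n$ red and $n$ blue points uniformly at random in a bounded region $A\subset\R^d$. A traveller must visit each point once and return to the start, changing colour at every step. How long must the longest step be? Equivalently, if we join points of different colours that lie within distance $r$, for which $r$ does the resulting \emph{bipartite random geometric graph} contain a Hamilton cycle?

One obstruction is obvious: each point needs two neighbours of the other colour. The radius at which every point of one sample has $k$ neighbours in the other is the \emph{two-sample $k$-coverage threshold}. Its limiting distribution was found by Higgs, Penrose and Yang \cite{HPY}. They pointed out that it bounds from below the thresholds for two global properties, namely connectivity and the existence of a perfect matching. They asked whether a symmetrized version of the bound might be sharp for matchings in high dimensions. We show that for all $d\ge3$ the local obstruction is the only one even for Hamilton cycles, and for packings of Hamilton cycles.

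For a single sample such results are classical. Penrose \cite{Pen99} proved that $k$-connectivity arrives with minimum degree $k$. The leading constant for Hamiltonicity was found in \cite{DMP}, the exact hitting time in \cite{BBKMW}, and the hitting time for edge-disjoint Hamilton cycles in \cite{MPW}. Those proofs rely on the fact that the points in a small cell form a clique, so that a cycle entering the cell can collect all of them. An alternating cycle cannot do this. It uses the two samples at the same rate, so each local excess of one sample has to be carried elsewhere. At the relevant radius such excesses can be comparable to the typical degree.

This transport constraint is the subject of minimax matching theory. The threshold for a perfect matching has order $(\log n/n)^{1/d}$ when $d\ge3$ \cite{SY,GTS}. In the unit square it has the larger order $n^{-1/2}(\log n)^{3/4}$ \cite{LS}; see \cite{COP,COPW} for recent work on the planar problem. Inserting matched blue points into a tour of the red points shows that the Hamiltonicity threshold has the same order as the matching threshold. To our knowledge, not even its leading constant was previously known. Alternating tours of least total cost are studied in \cite{BB,GT}.

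We also treat the \emph{bipartite connectivity threshold}, which arises in wireless networks with two types of node. Iyer and Yogeshwaran \cite{IY} bounded the radius needed to connect all points of one sample through the other. Penrose \cite{Pen14} found its leading constant in the unit square. We identify the connectivity threshold exactly, in all dimensions $d\ge2$ and for any fixed ratio of sample sizes.

The framework is as follows. Let $A\subset\R^d$ be compact, with volume $|A|>0$. Let $X_1,Y_1,X_2,Y_2,\ldots$ be independent and uniform on $A$, and put $\X=\X_n:=\{X_1,\ldots,X_n\}$ and $\Y=\Y_m:=\{Y_1,\ldots,Y_m\}$. Let $G(r)$ be the graph on $\X\cup\Y$ whose edges are the pairs $xy$ with $x\in\X$, $y\in\Y$ and $\|x-y\|\le r$. Write $\deg_r$ for degree in $G(r)$. For $k\in\N$ define
\begin{align*}
R_{n,m,k}&:=\inf\{r:\deg_r(y)\ge k\text{ for all }y\in\Y\},\\
\Rd_{n,m,k}&:=\inf\{r:\deg_r(v)\ge k\text{ for all }v\in\X\cup\Y\},\\
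\Rc_{n,m,k}&:=\inf\{r:G(r)\text{ is $k$-vertex-connected}\},\\
R^{\Y}_{n,m}&:=\inf\{r:\Y\text{ lies in a single component of }G(r)\}.
\end{align*}
When $m=n$, let $\Rh_{n,k}$ be the least $r$ such that $G(r)$ contains $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd, one perfect matching, all edge-disjoint. Thus $\Rh_{n,2}$ is the answer to the alternating tour problem. Clearly $\Rh_{n,k}\ge\Rd_{n,n,k}$ and $\Rc_{n,m,k}\ge\Rd_{n,m,k}$.

We write $B(x,r)$ for the closed Euclidean ball, $\theta_d$ for the volume of the unit ball, and $\X(U)$ for the number of points of $\X$ in $U$. For a finite set $S$, $|S|$ is its cardinality. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\section{Statement of results}

We make the following assumption throughout.

\medskip
A1: $d\ge2$, and $A$ is compact and connected, is the closure of its interior, and has a $C^{1,1}$ boundary.
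\medskip

\begin{theo}[Hamilton cycles]\label{t:ham}
Suppose A1 holds and $d\ge3$. For each fixed $k\in\N$,
\[
\lim_{n\to\infty}\Pr\big[\Rh_{n,k}=\Rd_{n,n,k}\big]=1.
\]
In particular, whp $G(r)$ becomes Hamiltonian at the moment its minimum degree reaches $2$.
\end{theo}

{\bf Remarks.} 1. The planar analogue is false in the unit square. There the minimum degree threshold has order $(\log n/n)^{1/2}$, which by \cite{LS} is too small even for a perfect matching. For one sample, by contrast, the hitting time theorem holds in the plane \cite{BBKMW}.

2. As a by-product, the case $k=1$ gives the statement about perfect matchings suggested in \cite[Section 1]{HPY}.

\begin{theo}[Connectivity]\label{t:con}
Suppose A1 holds, $k\in\N$ is fixed, and $m=m(n)$ satisfies $m/n\to\tau\in(0,\infty)$. Then $\Rc_{n,m,k}=\Rd_{n,m,k}$ whp. If $\tau>2^{-d}$, then also $R^{\Y}_{n,m}=R_{n,m,1}$ whp.
\end{theo}

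{\bf Remark.} In the unit square, the strong law in \cite{Pen14} shows that $R^{\Y}_{n,m}$ and $R_{n,m,1}$ have different leading constants when $\tau<1/4$. This matches the value $2^{-d}$ above.
\medskip

To state the limit laws we use the constants of \cite{HPY}. Let $|\partial A|$ be the surface measure of $\partial A$, and set
\[
\sigma_A:=\frac{|\partial A|}{|A|^{1-1/d}},\qquad
c_{d,k}:=\frac{(\theta_d/2)^{1-1/d}(1-1/d)^{k-2+1/d}}{(k-1)!\,\theta_{d-1}}.
\]
For $\beta\in\R$ and large $n$, define $r_n(\beta)>0$ by
\[
\frac{n\theta_dr_n(\beta)^d}{|A|}=\Big(2-\frac2d\Big)\log n+\Big(2k-4+\frac2d\Big)\1_{\{(d,k)\ne(2,1)\}}\log\log n+\beta .
\]
Put $\Lambda(\beta):=e^{-\beta}$ if $(d,k)=(2,1)$, $\Lambda(\beta):=e^{-\beta}+c_{2,2}\sigma_Ae^{-\beta/2}$ if $(d,k)=(2,2)$, and $\Lambda(\beta):=c_{d,k}\sigma_Ae^{-\beta/2}$ otherwise.

\begin{theo}[Fluctuations of the thresholds]\label{t:law}
Suppose A1 holds, and fix $k\in\N$ and $\beta\in\R$. Then
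\[
\lim_{n\to\infty}\Pr[\Rc_{n,n,k}\le r_n(\beta)]=\lim_{n\to\infty}\Pr[\Rd_{n,n,k}\le r_n(\beta)]=e^{-2\Lambda(\beta)} .
\]
If $d\ge3$, then $\Pr[\Rh_{n,k}\le r_n(\beta)]$ has the same limit.
\end{theo}

{\bf Remarks.} 1. For example, if $d=3$ and $|A|=1$, the longest step of the best alternating tour satisfies
\[
\Pr\Big[\tfrac{4\pi}{3}n(\Rh_{n,2})^3-\tfrac43\log n-\tfrac23\log\log n\le\beta\Big]
\to\exp\Big(-\tfrac43\pi^{-1/3}|\partial A|e^{-\beta/2}\Big).
\]

2. The limit for $\Rd_{n,n,1}$ was predicted in \cite[Section 1]{HPY}. If $m/n\to\tau>1$, then Theorem \ref{t:con} and Proposition \ref{p:hpy}(a) below give $\Rc_{n,m,k}=R_{n,m,k}$ whp, and the limit is $e^{-\tau\Lambda(\beta)}$. For $\tau<1$, exchange the samples.
\medskip

We prove Theorem \ref{t:ham} as follows. The main probabilistic step is Proposition \ref{p:hall}. It says that Hall's condition holds \emph{strictly}, using only edges a little shorter than $r$, once the vertices of low degree have been matched. It also allows any further sparse set of edges to be prescribed. There are three kinds of potential obstruction.

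Sets with few points are excluded by a bound on local degree sequences (Lemma \ref{l:deg}). The count resembles the estimates for small clusters in \cite{Pen03}. A set of order $\log n$ points, occupying a region $U$ with $r$-neighbourhood $U^r$, violates Hall's condition with probability at most about $\exp(-n(|U^r|^{1/2}-|U|^{1/2})^2)$. For $d\ge3$, the Brunn--Minkowski inequality shows that this is much less likely than an isolated vertex (Lemma \ref{l:meso}). Sets of large diameter are excluded by comparing their discrepancy with the size of their boundary (Lemma \ref{l:large}). Here we use a dyadic decomposition in the spirit of \cite{AKT,SY}.

The cycles are then built deterministically. As in \cite{BBKMW,MPW}, vertices of low degree are dealt with first. We use the strictness of Hall's condition to insert a sparse set of connecting edges into a perfect matching. These edges allow all cycles of a $2$-factor to be merged by local exchanges, as in Karp's patching method \cite{Karp}. A final rearrangement inside each cell makes the Hamilton cycles edge-disjoint.

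\section{Preparatory results}

By scaling and translation we assume from now on that $|A|=1$ and $A\subset(0,\infty)^d$. Set
\[
L:=\log n,\qquad\alpha:=1-1/d,\qquad\mu_\rho(y):=n|A\cap B(y,\rho)|.
\]
Let $p(\mu,u)$ be the probability that a Poisson variable with mean $\mu$ is at most $u$. For $U\subset A$ let $U^\rho:=\{x\in A:\dist(x,U)\le\rho\}$. The positive constants $c,C$ may change from line to line.

\subsection{Results on coverage}

We use Theorems 2.2 and 2.3, Propositions 5.1 and 5.3, and Lemma 3.6 of \cite{HPY} in the following form.

\begin{prop}[Higgs, Penrose and Yang]\label{p:hpy}
Fix $k$ and $\beta$, and let $r=r_n(\beta)$.

(a) If $m/n\to\tau\in(0,\infty)$, then $\Pr[R_{n,m,k}\le r]\to e^{-\tau\Lambda(\beta)}$.

(b) We have $n\int_Ap(\mu_r(y),k-1)\,dy=O(1)$.

(c) If $\rho$ is small enough, $y,y'\in A$, $\|y-y'\|\le3\rho$ and $\dist(y,\partial A)\le\dist(y',\partial A)$, then
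\[
|A\cap B(y',\rho)\setminus B(y,\rho)|\ge8^{-d}\theta_{d-1}\rho^{d-1}\|y-y'\|.
\]
\end{prop}

Applying (a) to each sample in turn, we have the convergences in probability
\begin{equation}\label{e:lln}
\frac{n\theta_dR_{n,m,k}^d}{L}\to2\alpha,\qquad
\frac{n\theta_d(\Rd_{n,m,k})^d}{L}\to\frac{2\alpha}{\min(1,\tau)} .
\end{equation}

\subsection{Geometrical lemmas}

\begin{lemm}[Local geometry]\label{l:geom}
Fix $K\ge1$. The following hold for all small enough $r$.

(a) If $z\in A$ and $t\le Kr$, then $A\cap B(z,t)$ contains a ball of radius $t/4$.

(b) Any $z,z'\in A$ with $\|z-z'\|\le Kr$ are joined by a path in $A\cap B(z,3\|z-z'\|)$.

(c) If $U\subset A$ is a nonempty Borel set of diameter at most $Kr$, and $r/2\le\rho\le r$, then
\[
|U^\rho|^{1/d}\ge|U|^{1/d}+w^{1/d},\qquad w=(\tfrac12-o(1))\theta_d\rho^d,
\]
uniformly as $r\downarrow0$. If $\dist(U,\partial A)\ge r$, one may take $w=\theta_d\rho^d$.

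(d) For each $z\in A$ there are nonempty connected sets $\Sigma_j(z)\subset A\cap B(z,28jr)$, $1\le j\le K$, called \emph{shells}, at mutual distances at least $4r$, with the following property. Any sequence in $A$ with steps of length at most $2r$, starting in $B(z,jr)$ and ending outside $B(z,30jr)$, has a term in $\Sigma_j(z)$.
\end{lemm}

\begin{proof}
Let $z\in A$; for (c) take $z\in U$. By A1 and compactness, either $B(z,40Kr)\subset A$, or after a rotation $A$ agrees in this ball with $\{(u,v)\in\R^{d-1}\times\R:v\ge\phi(u)\}$. Here $\phi$ is $\zeta$-Lipschitz, with $\zeta\to0$ uniformly as $r\downarrow0$. We treat the second case. The first is the same, with all of $\R^d$ in place of the cone and the half-space below.

The epigraph is preserved by adding any vector of the cone $\{v\ge\zeta\|u\|\}$. This gives (a). If $W$ is the intersection of this cone with $B(0,\rho)$, then $\overline U+W\subset U^\rho$, and the Brunn--Minkowski inequality gives (c). When $\dist(U,\partial A)\ge r$, take $W=B(0,\rho)$.

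The map $\Psi(u,v):=(u,v-\phi(u))$ takes the epigraph onto a closed half-space $\mathbb H$. It changes distances by a factor between $1/2$ and $3/2$. For (b), pull back a line segment. For (d), let
\[
\Sigma_j(z):=\Psi^{-1}\{x\in\mathbb H:10jr\le\|x-\Psi(z)\|\le(10j+4)r\}.
\]
The set in braces retracts radially onto a sphere or a spherical cap, so it is connected. Along the given sequence, up to its first exit from $B(z,30jr)$, the quantity $\|\Psi(\cdot)-\Psi(z)\|$ goes from below $10jr$ to above $15jr$ in steps of at most $3r$. The remaining assertions follow from the bounds on $\Psi$.
\end{proof}

We use two grids of half-open cubes, each with a corner at the origin. The \emph{coarse cubes} have diameter $r/100$. By Lemma \ref{l:geom}(a), for every $z\in A$ the set $A\cap B(z,r/5)$ contains a coarse cube. Given a small $\delta>0$, the \emph{cells} are the nonempty intersections with $A$ of grid cubes of diameter $\delta r/2$.

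Suppose $nr^d=\Theta(L)$, and fix $\delta$ and $K$. Then the number of unions of cells with diameter at most $Kr$ is $O(r^{-d})=O(n)$. The number of these that come within distance $r$ of $\partial A$ is $O(r^{1-d})=O(n^\alpha)$.

The next inequality gives the cost of a small component.

\begin{lemm}\label{l:omega}
For $\tau>0$ let $\omega(\tau):=\min(1+\tau,2^d,2^d\tau)$. For all $x,y\ge0$,
\[
\big((y+1)^d-x^d\big)_++\tau\big((x+1)^d-y^d\big)_+\ge\omega(\tau).
\]
\end{lemm}

\begin{proof}
Since $\omega(\tau)=\tau\omega(1/\tau)$, we may assume by symmetry that $\tau\le1$. If $x\ge y+1$, the left side is at least $\tau((y+2)^d-y^d)\ge2^d\tau$. Otherwise it is at least $(y+1)^d-\tau y^d+\varphi(x)$, where $\varphi(x):=\tau(x+1)^d-x^d$. The derivative of $\varphi$ changes sign at most once, from positive to negative. So the minimum of $\varphi$ on $[0,y+1]$ is at an endpoint. The endpoint $x=0$ gives a total of at least $1+\tau$, and $x=y+1$ gives at least $2^d\tau$.
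\end{proof}

\section{Probability estimates}

Since $1+t\le e^t$, for bounded measurable $g,h$ we have
\begin{equation}\label{e:mgf}
\E\exp\Big(\sum_{x\in\X}g(x)+\sum_{y\in\Y}h(y)\Big)\le\exp\Big(n\int_A(e^g-1)+m\int_A(e^h-1)\Big).
\end{equation}
Given $\gamma>0$, call a coarse cube $Q$ \emph{atypical} if $\X(Q)$ or $\Y(Q)$ differs from its mean by more than $\gamma L$. Otherwise call it \emph{typical}.

\begin{lemm}[Atypical cubes are sparse]\label{l:atyp}
Suppose $m=\Theta(n)$ and $nr^d=\Theta(L)$. For each $\gamma>0$ there is $q\in\N$ such that, for every fixed $K$, whp no ball of radius $Kr$ meets more than $q$ atypical cubes.
\end{lemm}

\begin{proof}
Fix $q$ distinct coarse cubes, and for each of them choose a sample and a sign of deviation. By \eqref{e:mgf} and Markov's inequality, all these deviations occur with probability at most $\exp(qL(Ct^2-\gamma t))$, for any $t\in(0,1]$. For a suitable $t$ and large $q$, both independent of $K$, this is at most $n^{-2}$. There are $O(n)$ such choices in which the cubes meet $A$ and meet a common ball of radius $Kr$.
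\end{proof}

For the rest of this section, $d\ge3$, $m=n$, the parameters $k$ and $\beta$ are fixed, and $r=r_n(\beta)$. Thus $n\theta_dr^d\sim2\alpha L$. We put $r':=(1-\delta)r$, where $\delta>0$ is a small constant chosen last. The edges of $G(r')$ are called \emph{short}.

For a matching $P$, let $\X_P$ and $\Y_P$ be the sets of vertices in the two samples that $P$ does not cover. Put $n_P:=|\X_P|=|\Y_P|$.

\subsection{Sets of large diameter}

An \emph{island} of a finite set $S$ is a component of the graph on $S$ that joins points at distance at most $2r$.

\begin{lemm}\label{l:large}
There are constants $K_0,\kappa>0$ such that whp the following holds. Let $P$ be a matching in $G(2r)$ covering at most $\kappa L$ vertices in each ball of radius $r$. Let $S\subset\Y_P$ and $T\subset\X_P$ be nonempty, and suppose that

(i) $\dist(S,T)>r/2$;

(ii) every point of $\Y_P$ is within distance $r$ of $S\cup T$;

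(iii) all islands of $S$ and of $T$ have diameter greater than $K_0r$.

\noindent Then $|S|+|T|<n_P$.
\end{lemm}

\begin{proof}
Let $\ell_0$ be the side of a coarse cube, and let $\ell_j:=2^j\ell_0$. The grids of side $\ell_j$ are nested. Let $j^*$ be the first level at which one cube contains $A$. Write $\xi(\cdot):=\Y(\cdot)-\X(\cdot)$. By \eqref{e:mgf}, a cube $Q$ of side $\ell_j$ satisfies $\E e^{t\xi(Q)}\le\exp(2n\ell_j^dt^2)$ for $|t|\le1$. Taking $t=\pm c(L/(n\ell_j^d))^{1/2}$ and using a union bound over $O(n)$ cubes, we find that whp
\begin{equation}\label{e:disc}
|\xi(Q)|\le C(n\ell_j^dL)^{1/2}\quad\text{for all grid cubes $Q$ of side $\ell_j$, }0\le j\le j^*.
\end{equation}

We shall choose a scale $\ell=\ell_{j_1}\ge r$ with $j_1$ constant, and constants $\gamma$, $J$ and $\kappa$. In this proof $C$ depends on none of them. Fix $c_0>0$ with $n\ell_0^d\ge3c_0L$ for large $n$, and require $\gamma,\kappa\le c_0$. Then each typical coarse cube contained in $A$ has at least $c_0L$ points of each of $\X_P$ and $\Y_P$. Take $q=q(\gamma)$ from Lemma \ref{l:atyp}, and set
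\[
j_0:=30q+32,\qquad K_0:=60(j_0+J).
\]
Assume \eqref{e:disc}, and the conclusion of Lemma \ref{l:atyp} with $K=2K_0+12\sqrt d\,\ell/r$.

\emph{Step 1: the interface.} Let $U$ be the union of the sets $Q\cap A$ over coarse cubes $Q$ with $\dist(Q,S)\le\dist(Q,T)$. By (i), $S\subset U$ and $T\cap U=\emptyset$. Let $\Gamma:=\overline U\cap\overline{A\setminus U}$. Any connected subset of $A$ meeting both $U$ and $A\setminus U$ meets $\Gamma$. In particular $\Gamma\ne\emptyset$. For $z\in\Gamma$,
\begin{equation}\label{e:equi}
|\dist(z,S)-\dist(z,T)|\le r/100,
\end{equation}
so by (i) the ball $B(z,r/5)$ misses $S\cup T$. Let $\mathcal Z$ be a maximal subset of $\Gamma$ with mutual distances greater than $r$, and let $N:=|\mathcal Z|\ge1$.

Call a coarse cube \emph{near} if it lies within distance $12\sqrt d\,\ell$ of $\Gamma$. There are at most $C(\ell/r)^dN$ near cubes. We claim that
\begin{equation}\label{e:few}
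\text{at most $qN/J$ near cubes are atypical.}
\end{equation}
Let $z\in\Gamma$. Each of the first $q+1$ shells around $z$ has, within distance $r/5$, a coarse cube contained in $A$. These cubes are distinct, so one is typical. Hence $\Y_P$ meets $B(z,30(q+1)r)$. By (ii) and \eqref{e:equi}, both $S$ and $T$ meet $B(z,j_0r)$.

By (iii) and Lemma \ref{l:geom}(d), each shell $\Sigma_j(z)$ with $j_0<j\le j_0+J$ meets both $S$ and $T$, and therefore meets $\Gamma$. The shells are at least $4r$ apart, so $B(z,K_0r)$ contains at least $J$ points of $\mathcal Z$. Consequently a maximal subset of $\Gamma$ with mutual distances greater than $2K_0r$ has at most $N/J$ points. Every near cube meets the ball of radius $Kr$ around one of these points. This proves \eqref{e:few}.

\emph{Step 2: the discrepancy of $U$.} For a grid cube $R$ of side $\ell$ meeting $A$, let $3R$ be its concentric threefold dilate. Let $g_R$ be the average of $\1_U$ over $A\cap3R$. This set has volume at least $c\ell^d$. Write
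\begin{equation}\label{e:split}
\xi(U)=\sum_R\big(\xi(U\cap R)-g_R\xi(R)\big)+\sum_Rg_R\xi(R).
\end{equation}
A term of the first sum vanishes if $\1_U$ is constant on $A\cap3R$. Otherwise, by Lemma \ref{l:geom}(b), all coarse cubes $Q\subset R$ are near, and the term is at most $\sum_{Q\subset R}|\xi(Q)|$. We have $|\xi(Q)|\le2\gamma L$ for typical $Q$, and $|\xi(Q)|\le CL$ for all $Q$ by \eqref{e:disc}. So by \eqref{e:few} the first sum is at most $CNL(\gamma(\ell/r)^d+q/J)$.

The set $\Gamma$ lies in the faces of the coarse cubes and is covered by $N$ balls of radius $r$. Hence the perimeter of $U$ in the interior of $A$ is at most $CNr^{d-1}$. On a bounded connected Lipschitz domain, every function of bounded variation extends to a function on $\R^d$ whose total variation is larger by at most a constant factor. This follows by subtracting the mean and applying the extension theorem and the Poincar\'e inequality \cite[Proposition 3.21 and Remark 3.50]{AFP}. So $\1_U$ has an extension $F$ with total variation $|DF|(\R^d)\le CNr^{d-1}$.

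Write $F_Q$ for the average of $F$ over a cube $Q$. The Poincar\'e inequality on cubes gives
\[
|g_R-F_R|\le C\ell^{1-d}|DF|(3R),\qquad|F_Q-F_{Q'}|\le C\ell_j^{1-d}|DF|(Q'),
\]
where $Q$ has side $\ell_j$ and $Q'$ is its parent. Let $\Delta_j$ be the sum of $F_Q\xi(Q)$ over the cubes of side $\ell_j$. Then $\Delta_{j^*}=0$, since $\xi(A)=0$, and
\[
\Delta_j-\Delta_{j+1}=\sum_Q(F_Q-F_{Q'})\xi(Q).
\]
Using \eqref{e:disc} and $d\ge3$, we bound the second sum in \eqref{e:split} by
\[
C(nL)^{1/2}Nr^{d-1}\sum_{j\ge j_1}\ell_j^{1-d/2}\le CNL(\ell/r)^{1-d/2}.
\]

\emph{Step 3: conclusion.} We have the identity
\[
|S|+|T|-n_P=\Y_P(U)-\X_P(U)-|(\Y_P\setminus S)\cap U|-|(\X_P\setminus T)\setminus U|.
\]
By Lemma \ref{l:geom}(b), an edge of $P$ with exactly one end in $U$ has its ends within $7r$ of $\mathcal Z$. Hence $\Y_P(U)-\X_P(U)\le\xi(U)+C\kappa NL$.

The balls $B(z,r/5)$, $z\in\mathcal Z$, are disjoint and miss $S\cup T$. Each contains a coarse cube lying in $A$. If that cube is typical, it contributes at least $c_0L$ to one of the last two terms of the identity, according to whether or not it lies in $U$. By \eqref{e:few}, we obtain
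\[
\frac{|S|+|T|-n_P}{NL}\le C\Big((\ell/r)^{1-d/2}+\gamma(\ell/r)^d+\frac qJ+\kappa\Big)-c_0 .
\]
Choose $\ell/r$ large, then $\gamma$ small, then $J$ large, and $\kappa$ small. The right side is then negative.
\end{proof}

\subsection{Sets of bounded diameter}

Fix $K:=K_0+10$. Call a set \emph{local} if its diameter is at most $Kr$. Constants may now depend on $K$, but not on the parameters $\eta_0$, $\eta$ and $\delta$ below unless this is indicated.

We use the Chernoff bounds
\begin{equation}\label{e:po}
p(\mu,u)\le2^ue^{-\mu/2},\qquad p(\mu,u)\le e^{-\mu}(e\mu/u)^u\quad(1\le u\le\mu).
\end{equation}
Also, suppose $B_1,B_2\subset A$ are disjoint, and $n|B_1|$, $n|B_2|$ and $u$ are $O(L)$. Then for large $n$,
\begin{equation}\label{e:binpo}
\Pr[\X(B_1)\le u,\ \X(B_2)\le u]\le2\,p(n|B_1|,u)\,p(n|B_2|,u).
\end{equation}
Indeed, each multinomial probability is at most $\exp(O(L^2/n))$ times the corresponding product of Poisson probabilities. The same bound holds if one point of $\X$ is omitted.

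\begin{lemm}[Local degree sequences]\label{l:deg}
There is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$ and each sufficiently small $\delta>0$, whp the following hold. In (i) and (ii), $S$ is any local set of $s$ vertices from one sample.

(i) If $2\le s\le\eta_0L$, then some $v\in S$ has $\deg_r(v)\ge s+k-1$.

(ii) If $\eta L\le s\le\eta_0L$, then some $v\in S$ has $\deg_{r'}(v)>3s/2$.

(iii) If $x\in\X$, $y\in\Y$ and $\|x-y\|\le Kr$, then $\max(\deg_{r'}(x),\deg_{r'}(y))>\eta_0L$.
\end{lemm}

\begin{proof}
Let $\rho\in\{r,r'\}$. For small $\delta$, Lemma \ref{l:geom}(c) gives $L/2\le\mu_\rho(y)\le2L$ for all $y\in A$. Also $\mu_{r'}(y)\ge\mu_r(y)-C\delta L$. Put $I(\rho,u):=n\int_Ap(\mu_\rho(y),u)\,dy$. Proposition \ref{p:hpy}(b) says that $n\int_A\mu_r^{k-1}e^{-\mu_r}=O(1)$. So by \eqref{e:po}, for $2\le s\le L/4$ and $1\le u\le L/2$,
\begin{equation}\label{e:I}
I(r,s+k-2)\le(CL/s)^{s-1},\qquad I(r',u)\le Cn^{C\delta}(CL/u)^u .
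\end{equation}

Let $E(\rho,s,u)$ be the event that some local set of $s\ge2$ points of $\Y$ has all its degrees in $G(\rho)$ at most $u$. In such a set, let $y$ be a point closest to $\partial A$. Let $y'$ be a point of the set furthest from $y$, and put $t:=\|y-y'\|\le Kr$. The other $s-2$ points lie in $B(y,t)$. Moreover
\[
|A\cap B(y',\rho)\setminus B(y,\rho)|\ge cr^{d-1}t,
\]
by Proposition \ref{p:hpy}(c) if $t\le3\rho$, and because the two balls are disjoint otherwise. By a union bound, \eqref{e:binpo} and \eqref{e:po}, with $j:=s-1$,
\begin{align}
\Pr[E(\rho,s,u)]&\le2I(\rho,u)\,\frac{d(n\theta_d)^j}{(j-1)!}\int_0^\infty t^{dj-1}\,2^ue^{-cnr^{d-1}t/2}\,dt\nonumber\\
&\le2^{u+1}I(\rho,u)\,\frac{(dj)!}{j!}\Big(\frac{C}{(nr^d)^{d-1}}\Big)^j
\le2^uI(\rho,u)\big(C(s/L)^{d-1}\big)^{s-1}.\label{e:cluster}
\end{align}

For (i), take $\rho=r$ and $u=s+k-2$. By \eqref{e:I} and $d\ge3$, the bound \eqref{e:cluster} is at most $(Cs/L)^{s-1}$. If $\eta_0$ is small, the sum of these bounds over $2\le s\le\eta_0L$ is $O(1/L)$.

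For (ii), take $\rho=r'$ and $u=\lfloor3s/2\rfloor$. The bound \eqref{e:cluster} is now at most $n^{C\delta}L^2(C(s/L)^{1/2})^s$. If $\eta_0$ is small, this is at most $n^{C\delta}L^22^{-s}$. The sum over $\eta L\le s\le\eta_0L$ tends to zero when $\delta$ is small compared with $\eta$. The same estimates apply with the samples exchanged.

For (iii), condition on $X_1=x$ and $Y_1=y$. The degrees of these two points in the rest of the graph are independent. With $u=\lfloor\eta_0L\rfloor$, the expected number of offending pairs is therefore at most
\[
CL\,I(r',u)\sup_{x\in A}p(\mu_{r'}(x),u)\le CL\,n^{C\delta-1/2}(C/\eta_0)^{2\eta_0L}.
\]
This tends to zero if $\eta_0$ and $\delta$ are small.
\end{proof}

\begin{lemm}[Expansion of larger local sets]\label{l:meso}
Given $\eta_0>0$, there is $\eta_1>0$ such that for each sufficiently small $\delta>0$, whp the following holds. Every local set $S$ of at least $\eta_0L/2$ vertices from one sample has at least $|S|+\eta_1L$ neighbours in $G(r')$.
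\end{lemm}

\begin{proof}
By symmetry take $S\subset\Y$. Let $U$ be the union of the cells meeting $S$, and let $U':=U^{(1-2\delta)r}$. Every point of $U'$ is within $r'$ of $S$. So if $S$ violates the conclusion, the event
\[
E_U:=\{\Y(U)\ge\eta_0L/2,\ \X(U')\le\Y(U)+\eta_1L\}
\]
occurs. We bound $\Pr[E_U]$ for a fixed union of cells $U$ of diameter at most $(K+1)r$. Put $a:=n|U|/L$ and $a':=n|U'|/L$.

Choose $v=v(\eta_0)>0$ small enough that, whenever $a\le v$,
\[
\Pr[\Y(U)\ge\eta_0L/2]\le(2ev/\eta_0)^{\eta_0L/2}\le n^{-2}.
\]
Now suppose $a>v$. Apply \eqref{e:mgf} with $g=-t\1_{U'}$, $h=t\1_U$ and $e^t=(a'/a)^{1/2}$. Here $0\le t\le t_0$, for some $t_0$ independent of $\delta$. We get
\[
\Pr[E_U]\le n^{t_0\eta_1-(\sqrt{a'}-\sqrt a)^2}.
\]
Let $\psi(a,w):=(a^{1/d}+w^{1/d})^{d/2}-a^{1/2}$. Because $d>2$, this function is strictly increasing in $a$, with $\psi(0,w)=\sqrt w$. By Lemma \ref{l:geom}(c),
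\[
\sqrt{a'}-\sqrt a\ge\psi(v,w),\qquad w=\alpha(1-2\delta)^d-o(1),
\]
and $w$ may be doubled when $\dist(U,\partial A)\ge r$.

Now $\psi(v,\alpha)^2>\alpha$ and $\psi(v,2\alpha)^2>2\alpha>1$. Hence there are $c_1,\eta_1>0$ such that, for all small $\delta$ and large $n$, we have $\Pr[E_U]\le n^{-\alpha-c_1}$ in general, and $\Pr[E_U]\le n^{-1-c_1}$ when $\dist(U,\partial A)\ge r$. There are $O(n)$ choices of $U$, of which $O(n^\alpha)$ are within $r$ of $\partial A$. A union bound completes the proof.
\end{proof}

\subsection{A strict Hall condition}

Take $\kappa$, $\eta_0$ and $\eta_1$ from Lemmas \ref{l:large}--\ref{l:meso}. Set $\eta:=\min(\kappa,\eta_0,\eta_1)/10$, and fix $\delta\in(0,1/4)$ small enough for Lemmas \ref{l:deg} and \ref{l:meso}. Let $\mathcal G_n$ be the event that the conclusions of all three lemmas hold. Then $\Pr[\mathcal G_n]\to1$.

Put $b:=\lceil\eta L\rceil$, and call a vertex $v$ \emph{bad} if $\deg_{r'}(v)\le3b/2$. By Lemma \ref{l:deg}(ii) and (iii), on $\mathcal G_n$
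\begin{equation}\label{e:bad}
\text{a local set contains fewer than $b$ bad vertices, all from one sample.}
\end{equation}
Call a matching $P$ in $G(2r)$ \emph{admissible} if it covers all bad vertices, and its edges with no bad end cover at most $\sqrt L$ vertices in each ball of radius $r$.

\begin{prop}[Strict Hall condition]\label{p:hall}
For large $n$ the following holds on $\mathcal G_n$. Let $P$ be admissible, and let $S\subset\Y_P$ and $T\subset\X_P$ be nonempty sets with no short edge between them. Then $|S|+|T|<n_P$. In particular, $P$ can be completed to a perfect matching by adding short edges.
\end{prop}

\begin{proof}
For a set $S$ of uncovered vertices from one sample, let $N_P(S)$ be its set of uncovered neighbours in $G(r')$. We first show that
\begin{equation}\label{e:surplus}
|N_P(S)|>|S|\quad\text{if $S\neq\emptyset$ has diameter at most $K_0r$.}
\end{equation}
Say $S\subset\Y_P$. Let $S_0$ be the set of bad vertices within $3r$ of $S$. Then $S\cup S_0$ is local, $S\cap S_0=\emptyset$, and $|S_0|<b$. The matching $P$ covers at most $|S_0|+O(\sqrt L)$ of the neighbours of $S$ in $G(r')$. So it suffices to show that $S$ has at least $|S|+|S_0|+b/2$ neighbours in $G(r')$.

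If $|S|\ge\eta_0L/2$, this follows from Lemma \ref{l:meso}. Otherwise let $u:=\max_{y\in S}\deg_{r'}(y)$, and note that $u>3b/2$. If $u>\eta_0L$ we are done. If $u\le\eta_0L$, then $S_0\subset\Y$ by Lemma \ref{l:deg}(iii). The set $S\cup S_0$ has $s\le\eta_0L$ points, each of degree at most $u$ in $G(r')$. By Lemma \ref{l:deg}(ii), $u>\frac32\max(s,b)\ge s+b/2$. This proves \eqref{e:surplus}.

Now take a pair $(S,T)$ as in the statement with $|S|+|T|$ as large as possible, and suppose that $|S|+|T|\ge n_P$. Suppose $S$ has an island $S_1$ of diameter at most $K_0r$. If $S_1=S$, then $|T|\le n_P-|N_P(S)|$ contradicts \eqref{e:surplus}. If $S_1\ne S$, there is no short edge between $S\setminus S_1$ and $T\cup N_P(S_1)$, and by \eqref{e:surplus} this pair contradicts maximality. The same argument applies to $T$. So condition (iii) of Lemma \ref{l:large} holds.

Condition (i) holds because $r'>r/2$. Condition (ii) holds by maximality of $S$. By \eqref{e:bad}, $P$ covers at most $2b+\sqrt L\le\kappa L$ vertices in any ball of radius $r$. So Lemma \ref{l:large} gives a contradiction. The last assertion follows from Hall's theorem.
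\end{proof}

\section{Proof of theorems}

\subsection{Proof of Theorem \ref{t:ham}}

Fix $\beta$, let $r=r_n(\beta)$, and write $D:=\Rd_{n,n,k}$. Suppose $n$ is large, $\mathcal G_n$ occurs, and $r\le D\le2r$. We construct edge-disjoint perfect matchings $M_1,\ldots,M_k$ of $G(D)$ such that $M_{j-1}\cup M_j$ is a Hamilton cycle for every even $j\le k$. This will suffice, since by \eqref{e:lln} and Proposition \ref{p:hpy}(a) it gives
\[
\limsup_{n\to\infty}\Pr[\Rh_{n,k}\ne D]\le\limsup_{n\to\infty}\Pr[R_{n,n,k}<r]\le e^{-\Lambda(\beta)},
\]
and $\Lambda(\beta)\to\infty$ as $\beta\to-\infty$. In a union of two matchings, we regard a common edge as a cycle of length two.

\medskip
\emph{Step 1: the bad vertices.} We find edge-disjoint matchings $P_1,\ldots,P_k$ in $G(D)$ with the following properties. Each covers all bad vertices, each edge has exactly one bad end, and $P_{j-1}\cup P_j$ has no cycle when $j$ is even.

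Process the bad vertices in order of nondecreasing $\deg_r$. Let $v$ be the current one, and let $s-1$ be the number of earlier bad vertices within distance $4r$ of $v$. By \eqref{e:bad}, these belong to the same sample as $v$, we have $s<b$, and no neighbour of $v$ in $G(D)$ is bad. Moreover
\[
\deg_D(v)\ge s+k-1.
\]
For $s=1$ this is the definition of $D$. For $s\ge2$ it follows from Lemma \ref{l:deg}(i), because $v$ has the largest value of $\deg_r$ among these $s$ vertices.

For $j=1,\ldots,k$ in turn, choose a partner $w_j$ for $v$ in $P_j$. We must avoid the neighbours already covered by $P_j$, of which there are at most $s-1$, and we must avoid $w_1,\ldots,w_{j-1}$. If $j$ is even, we must also avoid the other end $w^*$ of the path of $P_{j-1}\cup P_j$ that ends at $v$. This last restriction does not increase the bound on the number of excluded vertices. Indeed, if $w_{j-1}$ is not covered by $P_j$ then $w^*=w_{j-1}$, and otherwise $w_{j-1}$ has been excluded twice. So at most $s+k-2$ neighbours are excluded, and $w_j$ can be chosen.

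\medskip
We now extend $P_j$ to $M_j$, for $j=1,\ldots,k$ in turn. Let $F:=M_1\cup\dots\cup M_{j-1}$. Each edge of $P_j$ has a bad end, at which $M_i$ agrees with $P_i$. Hence $P_j\cap F=\emptyset$.

If $j$ is even, then $M_{j-1}\cup P_j$ has no cycle. To see this, consider a component of $P_{j-1}\cup P_j$. It is a path on which bad and non-bad vertices alternate, and its ends are not bad. So it has even length, and one of its ends is not covered by $P_j$. A cycle of $M_{j-1}\cup P_j$ would contain such a path in full, including that end, which is impossible.

\medskip
\emph{Step 2: cells with few points.} Call a cell \emph{light} if it contains fewer than $2k$ points of $\X_{P_j}$. For each point $x\in\X_{P_j}$ in a light cell, in turn, we add to the matching a short edge $xy\notin F$ with $y$ uncovered. If $j$ is even, we also avoid closing a cycle with $M_{j-1}$, which excludes at most one $y$.

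This is always possible. The vertex $x$ is not bad, so it has more than $3b/2$ neighbours in $G(r')$. By \eqref{e:bad}, fewer than $b$ of them are covered by $P_j$. Only $O(1)$ are covered by edges added in this step, and at most $k$ others are excluded.

Let $P$ be the resulting matching, and call the vertices not covered by $P$ \emph{free}. The added edges cover $O(1)$ vertices in each ball of radius $r$, so $P$ is admissible. Also $P\cap F=\emptyset$, and each cell contains either no free points of $\X$ or at least $2k$ of them.

If $j$ is odd, use Proposition \ref{p:hall} to complete $P$ by short edges to a perfect matching $M$, and go to Step 5.

\medskip
\emph{Step 3: connectors ($j$ even).} Let $\mathcal H$ be the auxiliary graph on $\X\cup\Y$ consisting of the edges of $M_{j-1}\cup P$, together with all pairs of free vertices that belong to the same sample and the same cell. We build a matching $P^+$ of short edges between free vertices, called \emph{connectors}. They are added one at a time, and each new connector joins two different components of $\mathcal H\cup P^+$.

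This rule has two consequences. First, $M_{j-1}\cup P\cup P^+$ remains free of cycles. Second, for any two cells $Q,Q'$, at most one connector joins $\X\cap Q$ to $\Y\cap Q'$. Hence the connectors cover $O(1)$ vertices in each ball of radius $r$, and $P\cup P^+$ remains admissible.

Suppose $\mathcal H\cup P^+$ is disconnected, and let $\mathcal K$ be one of its components. Every component of $\mathcal H\cup P^+$ is a union of maximal paths of $M_{j-1}\cup P\cup P^+$. Each such path begins and ends with an edge of $M_{j-1}$, so it has one end in each sample. These ends are exactly the vertices not covered by $P\cup P^+$. Therefore the sets
\[
S:=\Y_{P\cup P^+}\cap\mathcal K,\qquad T:=\X_{P\cup P^+}\setminus\mathcal K
\]
are nonempty, and $|S|+|T|=n_{P\cup P^+}$. By Proposition \ref{p:hall} there is a short edge between $S$ and $T$, which we add as a connector.

We continue until $\mathcal H\cup P^+$ is connected. Then we use Proposition \ref{p:hall} to complete $P\cup P^+$ by short edges to a perfect matching $M$.

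\medskip
\emph{Step 4: merging cycles ($j$ even).} We modify $M\setminus P$ while keeping fixed, for each pair of cells $Q,Q'$, the number of its edges between $\X\cap Q$ and $\Y\cap Q'$. If two cells are joined by a short edge, then any two of their points are within distance $r'+\delta r=r$. So all the modified edges lie in $G(r)$.

Suppose two free vertices of the same sample and the same cell lie on different cycles of $M_{j-1}\cup M$. Exchanging their partners in $M$ merges those cycles and preserves the edge counts. Repeat this until no such pair remains.

The ends of each edge of $\mathcal H$ now lie on a common cycle. The same is true for each connector $xy$, because $M\setminus P$ still has an edge from a free point of $\X$ in the cell of $x$ to a free point of $\Y$ in the cell of $y$. Since $\mathcal H\cup P^+$ is connected, $M_{j-1}\cup M$ is a single cycle through all vertices.

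\medskip
\emph{Step 5: avoiding earlier matchings.} It remains to remove from $M\setminus P$ any edges of $F$. Consider a cell whose free points of $\X$ are $x_1,\ldots,x_h$, with $h\ge2k$, and delete the edges of $M$ at these points. If $j$ is odd, let $y_i$ be the former partner of $x_i$. If $j$ is even, the cycle breaks into $h$ paths, each with one end in each sample; let $y_i$ be the other end of the path starting at $x_i$. In both cases every $y_i$ is within distance $r$ of every $x_{i'}$.

Form a directed graph on $\{1,\ldots,h\}$, with an arc $i\to i'$ whenever $i\ne i'$ and $y_ix_{i'}\notin F$. All in-degrees and out-degrees are at least $h-k\ge h/2$. By Ghouila-Houri's theorem \cite{GH}, a directed graph satisfying this degree condition has a directed Hamilton cycle. Add to $M$ the edges $y_ix_{i'}$ corresponding to the arcs of such a cycle.

Then $M$ is again a perfect matching, with the same edge counts between cells. If $j$ is even, $M_{j-1}\cup M$ is again a single cycle. The new edges avoid $F$, and the edges at all other points of $\X$ are unchanged. After treating every cell in this way we have $M\cap F=\emptyset$, and we set $M_j:=M$. This completes the construction. \qed

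\subsection{Proof of Theorem \ref{t:con}}

Call a component \emph{nontrivial} if it contains an edge. Recall $\omega$ from Lemma \ref{l:omega}.

\begin{prop}[Uniqueness of the nontrivial component]\label{p:unique}
Let $d\ge2$ and fix $k\in\N$. Suppose $m/n\to\tau\in(0,\infty)$ and $n\theta_dr^d/L\to\lambda<\infty$, where $\lambda\omega(\tau)>2\alpha$. Then whp, for all $\rho\in[r,2r]$ and all sets $Z$ of fewer than $k$ vertices, $G(\rho)-Z$ has exactly one nontrivial component.
\end{prop}

\begin{proof}
We first show that, for any fixed $K$, whp no such graph has a nontrivial component of diameter at most $Kr$. Given such a component, let $U_1$ and $U_2$ be the unions of the cells meeting its points of $\X$ and of $\Y$, respectively. Both are nonempty. Put $U_i':=U_i^{(1-\delta)r}$. All points of $\X$ in $U_2'\setminus U_1$, and all points of $\Y$ in $U_1'\setminus U_2$, belong to $Z$.

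For fixed $U_1,U_2$, Lemmas \ref{l:geom}(c) and \ref{l:omega} show that the expected number of these points satisfies
\[
\nu:=n|U_2'\setminus U_1|+m|U_1'\setminus U_2|\ge nw\,\omega(m/n),\qquad w=(\tfrac12-o(1))\theta_d(1-\delta)^dr^d .
\]
Here $w$ may be doubled if $\dist(U_1\cup U_2,\partial A)\ge r$. For small $\delta$ we thus have $\nu\ge(\alpha+c)L$ in general, and $\nu\ge(2\alpha+c)L\ge(1+c)L$ away from the boundary. By \eqref{e:mgf}, with $g$ and $h$ equal to $-\log L$ on the two regions and zero elsewhere, the probability of fewer than $k$ such points is at most $L^ke^{-(1-1/L)\nu}$. There are $O(n)$ pairs $(U_1,U_2)$, of which $O(n^\alpha)$ come within $r$ of $\partial A$. A union bound proves the assertion.

Next choose $\gamma$ so small that, for large $n$, a typical coarse cube contained in $A$ has at least $k$ points of each sample. Take $q$ from Lemma \ref{l:atyp}, and put $j_1:=30(q+1)$ and $K:=60(2j_1+q)$. Assume the conclusion of Lemma \ref{l:atyp} and the preceding assertion for this $K$, and fix $\rho$ and $Z$.

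Call a shell \emph{clean} if no atypical cube lies within distance $r/5$ of it. For each $z\in A$, among any $q+1$ of the first $2j_1+q$ shells around $z$, one is clean. If $x$ lies in a clean shell, then $B(x,r/5)$ contains undeleted points of both samples. So all undeleted vertices in $B(x,r/2)$ lie in one nontrivial component. This component is locally constant as a function of $x$, and hence constant on the shell.

Using the first $q+1$ shells, we see that some nontrivial component meets $B(z,j_1r)$. Any nontrivial component meeting $B(z,2j_1r)$ has diameter greater than $Kr$. By Lemma \ref{l:geom}(d), it meets every $\Sigma_j(z)$ with $2j_1\le j\le2j_1+q$, and one of these shells is clean. So exactly one nontrivial component, say $\mathcal C_z$, meets $B(z,2j_1r)$.

It follows that $\mathcal C_z=\mathcal C_{z'}$ whenever $\|z-z'\|\le r$. Since $A$ is connected, $\mathcal C_z$ does not depend on $z$. Every nontrivial component equals $\mathcal C_z$ when $z$ is one of its vertices, so there is only one.
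\end{proof}

\begin{proof}[Proof of Theorem \ref{t:con}]
We have $\omega(\tau)>\min(1,\tau)$. Choose $\lambda$ slightly smaller than $2\alpha/\min(1,\tau)$, so that Proposition \ref{p:unique} applies and, by \eqref{e:lln}, $\Rd_{n,m,k}\in[r,2r]$ whp. Deleting fewer than $k$ vertices from $G(\Rd_{n,m,k})$ leaves no isolated vertex. By the proposition, whp it always leaves a connected graph. This proves the first assertion.

If $\tau>2^{-d}$, then $\omega(\tau)>1$. Choose $\lambda$ slightly smaller than $2\alpha$, so that the proposition applies and $R_{n,m,1}\in[r,2r]$ whp. In $G(R_{n,m,1})$ every point of $\Y$ lies in a nontrivial component. Hence $R^{\Y}_{n,m}\le R_{n,m,1}$ whp. The reverse inequality holds whenever $m\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:law}}

By Theorems \ref{t:ham} and \ref{t:con}, it is enough to treat $\Rd_{n,n,k}$. Let $r=r_n(\beta)$ and $\Lambda=\Lambda(\beta)$. Let $E_1$ and $E_2$ be the events that all points of $\Y_n$, respectively of $\X_n$, have degree at least $k$ in $G(r)$. Each has probability tending to $e^{-\Lambda}$. We must show that $\Pr[E_1\cap E_2]\to e^{-2\Lambda}$.

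Let $V:=\{y\in A:\X_n(B(y,r))<k\}$. Then $\Pr[R_{n,m,k}\le r]=\E(1-|V|)^m$. Proposition \ref{p:hpy}(a), with $m=n$ and with $m=2n$, shows that
\begin{equation}\label{e:L2}
\Pr[E_1\mid\X_n]=(1-|V|)^n\to e^{-\Lambda}\quad\text{in mean square.}
\end{equation}
In particular $n|V|\to\Lambda$ in probability, so the variables $\Y_n(V)$ are tight.

Obtain $\Y^*$ from $\Y_n$ by replacing each point in $V$ by an independent uniform point of $A\setminus V$. (If $|V|=1$, make no change.) Given $\X_n$, the sample $\Y^*$ has the conditional law of $\Y_n$ given $E_1$. Let $E_2^*$ be the event $E_2$ for the pair $(\X_n,\Y^*)$. By \eqref{e:L2},
\[
\Pr[E_1\cap E_2]=\E\big[(1-|V|)^n\1_{E_2^*}\big]=e^{-\Lambda}\Pr[E_2^*]+o(1).
\]
It remains to show that $\Pr[E_2\triangle E_2^*]\to0$.

Fix $N_0$, and call a vertex \emph{low} if its degree in the original graph $G(r)$ is less than $k+N_0$. Suppose $\Y_n(V)\le N_0$ and $E_2\triangle E_2^*$ occurs. Then some low vertex of $\X_n$ is within distance $r$ of a removed point or of a new point. The removed points are themselves low.

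We have $L/3\le\mu_r\le2L$ on $A$, and $n\int_Ae^{-\mu_r}=O(1)$ by Proposition \ref{p:hpy}(b). By \eqref{e:binpo}, the expected number of low vertices is therefore $O(L^C)$, for some $C=C(N_0)$. As in the proof of Lemma \ref{l:deg}(iii), the expected number of edges with two low ends is $O(L^Cn^{-1/3})$, after increasing $C$. This deals with the removed points. On the event $|V|\le1/2$, which holds whp, the probability that one of at most $N_0$ new points falls within $r$ of a low vertex is $O(L^Cr^d)=o(1)$. Letting $n\to\infty$ and then $N_0\to\infty$ completes the proof. \qed

\section{Discussion}

The assumption $d\ge3$ is used once for each kind of obstruction to Hall's condition. It makes $(s/L)^{d-2}$ small in Lemma \ref{l:deg}, it makes $\psi$ strictly increasing in Lemma \ref{l:meso}, and it makes the sum over scales converge in Lemma \ref{l:large}. All three estimates are borderline in the plane. Connectivity requires no balance between the samples, which is why Theorem \ref{t:con} includes $d=2$.

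We have not determined the exact planar threshold for Hamiltonicity. We have also not treated non-uniform densities, regions with corners, or values of $k$ that grow with $n$.

\end{document}
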